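\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pain}{\partial_\infty}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Minimal graphs with infinite boundary values]{Minimal graphs with infinite boundary values in $\hn\times\R$ and $\R^{n+1}$}
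\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Jenkins--Serrin theorem in $\hn\times\R$ for every $n\ge2$. It gives necessary and sufficient conditions for the existence of a minimal graph with values $+\infty$ and $-\infty$ on prescribed faces of a domain, and with continuous finite and asymptotic data elsewhere. The domain may be unbounded and, away from the faces, nonsmooth. Under a condition at infinity, the faces may have infinite area.

We also characterize the open subsets of $\hn$ on which the Dirichlet problem is solvable for all continuous data. They are the sets which are mean convex in the barrier sense.

Both results hold for bounded domains of $\R^n$.
\end{abstract}
\maketitle

\section{Introduction}

Two theorems of H. Jenkins and J. Serrin govern the Dirichlet problem for Euclidean minimal graphs. On a bounded $C^2$ domain, solvability for all boundary data is equivalent to mean convexity \cite{JS2}. In the plane, solvability with infinite data on some sides is equivalent to inequalities between the lengths of these sides and the perimeters of inscribed polygons \cite{JS1}.

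R. Sa Earp and E. Toubiana \cite{ST} solved the Dirichlet problem in $\hn\times\R$ over $C^0$ convex domains, with continuous finite and asymptotic data. They also constructed Scherk type graphs with one infinite face over simplices and over certain rotational domains, and obtained further examples by reflection. They left open the problem of finding a Jenkins--Serrin theorem in $\hn\times\R$.

For $n=2$ such theorems are due to B. Nelli and H. Rosenberg \cite{NR} for bounded domains, and to P. Collin and H. Rosenberg \cite{CR} and L. Mazet, M. M. Rodr\'{\i}guez and H. Rosenberg \cite{MRR} for unbounded ones. Infinite data on bounded domains of $\R^n$ were studied variationally by U. Massari \cite{Ma}, E. Giusti \cite{Gi} and E. Tomaini \cite{To}. M. Eichmair and J. Metzger \cite{EM} treat Riemannian surfaces by a method which extends to higher dimensions, using the regularity theory available for $n\le7$. We know of no earlier criterion for unbounded domains of $\hn$ with $n\ge3$.

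Our main result, Theorem \ref{JS}, gives such a criterion in every dimension. It applies to all polyhedra of finite volume, convex or not, with or without ideal vertices. It also applies to domains of infinite volume with prescribed asymptotic data, and to faces of infinite area. For Lipschitz domains and faces of finite area the conditions take the classical form (Corollary \ref{poly}). One consequence is that the values $+\infty$ and $-\infty$ can always be prescribed on one flat face each, together with bounded continuous data on the rest of the boundary (Corollary \ref{flat}).

The sufficiency of the conditions requires a hypothesis at infinity (Definition \ref{tame}), which is automatic when the domain has finite volume. We do not treat data which violate it. Uniqueness is proved only when the domain has finite volume near the ideal points where no value is prescribed.

The proof rests on a sharp form of the Dirichlet theorem of \cite{ST}. We show that the problem is solvable on an open set for all continuous data if and only if the set is mean convex in the barrier sense (Theorem \ref{dir}). M. Telichevesky \cite{Te} proved this equivalence for $C^2$ domains that are strictly convex at infinity, in Hadamard manifolds of curvature at most $-1$. In $\R^n$, existence on nonsmooth domains under the variational hypothesis of pseudoconvexity goes back to M. Miranda \cite{Mi} and to R. C. Bassanezi and U. Massari \cite{BM}. Our condition involves neither regularity nor perimeter, and it is necessary.

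We borrow several ideas. The Perron process and the barrier at infinity are those of \cite{ST}. The barrier at finite points modifies the logarithmic barrier of \cite[Chapter 14]{GT}, and we verify it by doubling the variables, as H. Ishii and P.-L. Lions do \cite{IL}. The use of flux and of divergence sets comes from \cite{JS1}, and the use of arbitrary test sets from \cite{Ma,Gi}. The main new points are the estimate of Lemma \ref{distance} and the proof that divergence sets have finite volume.

\section{Vertical minimal equation in $\hn\times\R$}

Closures and neighborhoods are taken in the closed ball $\hn\cup\pain\hn$. For an open set $\Om\subset\hn$ we write $\partial\Om$ for the finite boundary, and we set
$$b\Om=\partial\Om\cup\pain\Om,\qquad d=\dist(\cdot,\hn\setminus\Om).$$
A domain is a connected open set. We denote volume by $|\cdot|$ and $(n-1)$-dimensional Hausdorff measure by $\sigma$.

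Put $W_u=\sqrt{1+|\nabla u|^2}$ and $X_u=\nabla u/W_u$. A \emph{solution} is a $C^2$ function with $\diver X_u=0$. Solutions are smooth. For a vector $P$ and a symmetric bilinear form $S$ set
$$L_P(S)=(1+|P|^2)\tr S-S(P,P),$$
so that $W_u^3\diver X_u=L_{\nabla u}(\nabla^2u)$. Where $\nabla F\ne0$, let $\Delta^\perp F$ be the trace of $\nabla^2F$ on the orthogonal complement of $\nabla F$. For $w=\psi(F)$ we have
\begin{equation}\label{comp}
W_w^3\diver X_w=\psi''|\nabla F|^2+\psi'\Delta F+\psi'^3|\nabla F|^2\Delta^\perp F .
\end{equation}

We will often use that $X_u\cdot\nabla u\ge W_u-1\ge|\nabla u|-1$. We will also use that $(X_u-X_v)\cdot\nabla(u-v)\ge0$, with equality only where $\nabla u=\nabla v$. Where $|\nabla v|\le C$, strict convexity of the area integrand gives $c=c(C)>0$ with
\begin{equation}\label{mono}
(X_u-X_v)\cdot\nabla(u-v)\ge c\,\min\big(|\nabla(u-v)|,|\nabla(u-v)|^2\big).
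\end{equation}

\begin{remark}[Classical facts]\label{facts}
A continuous function $w$ is a \emph{supersolution} if, on each closed ball in its domain, every solution lying below $w$ on the boundary lies below $w$ inside. Subsolutions are defined symmetrically. We use the following results, for which see \cite[Sections 3 and 4]{ST} and \cite{Sp}.
\begin{enumerate}
\item \emph{Compactness principle.} A locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution.
\item \emph{Maximum principle.} If $u$ is a subsolution and $w$ a supersolution in $\Om$, and $\limsup(u-w)\le0$ at each point of $b\Om$, then $u\le w$.
\item \emph{Perron process.} Let $h\in C^0(b\Om)$. The supremum of the subsolutions which are continuous on $\Om\cup\partial\Om$ and have upper limit at most $h$ on $b\Om$ is a bounded solution.
\end{enumerate}
\end{remark}

\begin{lemma}[Negligible sets]\label{null}
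Let $Z\subset\hn$ be closed, with $\sigma(Z)=0$.
\begin{enumerate}
\item If $|E|<\infty$, there are Lipschitz functions $\eta_i:\hn\to[0,1]$, with compact supports disjoint from $Z$, such that $\eta_i\to1$ a.e.\ and $\int_E|\nabla\eta_i|\to0$.
\item Let $u$ be a solution in an open set $D$, and let $w\in C^2(D)$ satisfy $\diver X_w\le0$. If $\limsup(u-w)\le0$ at each point of $bD\setminus Z$, then $u\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $o\in\hn$. Cover $Z\cap\ov B_{i+1}(o)$ by finitely many balls $B_{r_a}(x_a)$ with $\sum r_a^{n-1}<2^{-i}$. Let $\eta_i$ be the minimum of $1$, of $(i+1-\dist(\cdot,o))^+$ and of the functions $(\dist(\cdot,x_a)/r_a-1)^+$. Then $\int_E|\nabla\eta_i|\le|E\setminus B_i(o)|+C2^{-i}$, and $\eta_i\to1$ a.e.

(2) For $t>0$ let $\zeta=\min(1,(u-w-t)^+)$. The set $E=\{\zeta>0\}$ is bounded, and $\eta_i\zeta$ has compact support in $D$. Testing with $\eta_i\zeta$ gives
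$$\int\eta_i(X_u-X_w)\cdot\nabla\zeta\le2\int_E|\nabla\eta_i|\longrightarrow0 .$$
So $\zeta$ is constant on each component of $D$. Each component has a boundary point, finite or ideal, outside $Z$. Hence $\zeta=0$.
\end{proof}

Let $H$ be an open half-space bounded by a geodesic hyperplane. The function
$$\mu_H(x)=\int_{\dist(x,\partial H)}^\infty\frac{ds}{\sqrt{\cosh^{2n-2}s-1}}$$
is a positive solution in $H$, whose graph is the hypersurface $M_1$ of \cite{BS,ST}. It tends to $+\infty$ on $\partial H$, and to $0$ at interior points of $\pain H$. Let $u$ be a bounded solution in $\Om$, with upper limit at most $t$ at the points of $b\Om\cap\ov H$ outside $Z\cup\partial H$. Lemma \ref{null} gives
\begin{equation}\label{M1}
u\le t+\mu_H\quad\text{in }\Om\cap H .
\end{equation}

\section{Perron process on mean convex open sets}

\begin{definition}[Mean convexity]
An open set $\Om$ is \emph{mean convex at} $p\in\partial\Om$ if $\Delta^\perp f(p)\le0$ for every function $f$, smooth near $p$, such that $f(p)=0$, $\nabla f(p)\neq0$ and $\{f>0\}\subset\Om$ near $p$. It is \emph{mean convex} if this holds at every point of $\partial\Om$.
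\end{definition}

For $C^2$ boundaries this is the usual notion. The $C^0$ convex domains of \cite{ST} are mean convex, and so is the intersection of two mean convex sets.

\begin{lemma}[Second derivatives of the distance]\label{distance}
Let $x\in\Om$, and suppose that $\Om$ is mean convex at a point $z_0\in\partial\Om$ nearest to $x$. Let $f$ be smooth near $x$, with $f\le d$ and $f(x)=d(x)=\tau$. Then $|\nabla f(x)|=1$, and for every $P\in T_x\hn$,
$$L_P(\nabla^2f)\le(n-1)\tau W^2+\frac{|P'|^4}{\tau W^2}.$$
Here $W^2=1+|P|^2$, and the prime denotes projection orthogonal to $\nabla f(x)$.
\end{lemma}

\begin{proof}
The function $f-\dist(\cdot,z_0)$ has a local maximum at $x$. So $e=\nabla f(x)$ is the unit tangent of the geodesic from $z_0$ to $x$. Replacing $f$ by $f-\e\dist(\cdot,x)^2$, and letting $\e\to0$ at the end, we may assume that this maximum is nondegenerate. By the implicit function theorem,
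$$G(z)=\max_{y\text{ near }x}\big(f(y)-\dist(y,z)\big)$$
is then smooth near $z_0$. We have $G(z_0)=0$, and $\nabla G(z_0)$ is the unit tangent of the same geodesic. If $z\notin\Om$, then $f(y)\le d(y)\le\dist(y,z)$, so $G(z)\le0$. Mean convexity gives $\Delta^\perp G(z_0)\le0$.

Identify $e^\perp$ with $\nabla G(z_0)^\perp$ by parallel transport. Let $v\in T_x\hn$ and $w\in e^\perp$, and put $y(t)=\exp_x tv$, $z(t)=\exp_{z_0}tw$. The function $G(z(t))+\dist(y(t),z(t))-f(y(t))$ is nonnegative and vanishes at $t=0$. The second variation of the distance in $\hn$ therefore gives
\begin{equation}\label{two}
\nabla^2f(v,v)\le\nabla^2G(w,w)+\frac{(|v'|^2+|w|^2)\cosh\tau-2\,v'\cdot w}{\sinh\tau}.
\end{equation}

Write the positive definite tensor $W^2I-P\otimes P$ as $\sum_jv_j\otimes v_j$. On $e^\perp$, the tensor $a=\sum_jv_j'\otimes v_j'$ has eigenvalues $a_1=W^2-|P'|^2$ and $a_2=\dots=a_{n-1}=W^2$. Choose $w_j=Wa^{-1/2}v_j'$, so that $\sum_jw_j\otimes w_j=W^2I$ on $e^\perp$. Summing \eqref{two} over the pairs $(v_j,w_j)$, we get
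$$L_P(\nabla^2f)\le W^2\Delta^\perp G+\sum_{i=1}^{n-1}\frac{(\cosh\tau-1)(a_i+W^2)+(W-\sqrt{a_i})^2}{\sinh\tau}.$$
To conclude, note that $(\cosh\tau-1)/\sinh\tau\le\tau/2$ and $W-\sqrt{a_1}\le|P'|^2/W$.
\end{proof}

\begin{proposition}[Barriers]\label{barrier}
Let $p\in b\Om$. If $p$ is finite, suppose that $\Om$ is mean convex at all boundary points near $p$. For every neighborhood $U$ of $p$ and every $M>0$ there is a continuous function $b:\hn\to[0,M]$ which is a supersolution in $\Om$, equals $M$ outside a compact subset of $U$, and tends to $0$ at $p$.
\end{proposition}

\begin{proof}
If $p$ is ideal, choose a half-space $H$ with $\ov H\subset U$ and with $p$ interior to $\pain H$. Take $b=\min(M,\mu_H)$ in $H$ and $b=M$ elsewhere.

If $p$ is finite, choose $r$ so that $\ov B_{2r}(p)\subset U$ and $\Om$ is mean convex at each boundary point in this ball. Let $\phi=Mr^{-2}\dist(\cdot,p)^2$. Let $K\ge1$ bound $|\nabla\phi|$ and the operator norm of $\nabla^2\phi$ on $B_r(p)$. Set
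$$\nu=6nK,\qquad\tau_0=\frac1{12\nu K^2},\qquad\psi(\tau)=\frac1\nu\log\Big(1+\sqrt{\tau/\kappa}\Big),$$
where $\kappa\in(0,\tau_0]$ is so small that $\psi(\tau_0)\ge M$. On $(0,\tau_0]$ we have
$$\psi''=-\nu\psi'^2-\frac{\psi'}{2\tau},\qquad\tau\psi'\le\frac12,\qquad\psi'\ge\psi'(\tau_0)\ge3K^2 .$$

Put $b=\min(M,\phi+\psi(d))$. If $b$ is not a supersolution, there are a closed ball $B\subset\Om$ and a solution $u$, with $u\le b$ on $\partial B$, such that $u-b$ has a positive maximum $c$ at an interior point $x$. Since $u\le M$, we have $b(x)<M$. Thus $x\in B_r(p)$ and $\tau=d(x)<\tau_0$, and Lemma \ref{distance} applies to $f=\psi^{-1}(u-\phi-c)$.

At $x$ take $P=\nabla u=\nabla\phi+\psi'\nabla f$. Then $|P'|\le K$ and $\psi'/2\le W\le2\psi'$. Also $L_P(df\otimes df)=1+|P'|^2\ge1$. Hence
\begin{align*}
0&=L_P(\nabla^2\phi)+\psi'L_P(\nabla^2f)+\psi''L_P(df\otimes df)\\
&\le4nK\psi'^2+4(n-1)\tau\psi'^3+\frac{4K^4}{\tau\psi'}+\psi''\\
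&\le(4nK+2n-\nu)\psi'^2+\Big(\frac49-\frac12\Big)\frac{\psi'}\tau<0 ,
\end{align*}
a contradiction.
\end{proof}

\begin{theorem}[Dirichlet problem on an arbitrary open set]\label{dir}
Let $\Om\subset\hn$ be open.
\begin{enumerate}
\item For every $h\in C^0(b\Om)$ there is a bounded solution which tends to $h(p)$ at each ideal point $p$, and at each finite boundary point $p$ near which $\Om$ is mean convex.
\item Every $h\in C^0(b\Om)$ extends to a solution continuous on $\ov\Om$ if and only if $\Om$ is mean convex. The extension is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be given by the Perron process, and let $p$ be as in (1). Choose $U$ so that $|h-h(p)|<\e$ on $b\Om\cap U$, and take $M>2\max|h|$. With $b$ as in Proposition \ref{barrier}, the function $h(p)-\e-b$ belongs to the Perron family. Every member of this family lies below $h(p)+\e+b$. This proves (1), and also the sufficiency in (2). Uniqueness follows from the maximum principle.

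For the necessity we adapt the two-step argument of \cite{JS2,Te}. Suppose that a function $f$ violates mean convexity at $p$. Let $\rho$ be the signed distance to $\{f=0\}$, positive where $f>0$. On a small closed ball $B=\ov B_a(p)$ we have $\Delta\rho\ge c>0$ and $\{\rho>0\}\cap B\subset\Om$. Let $u\in C^0(\ov\Om)$ be a solution whose boundary values vanish outside the interior of $B$.

Outside $B$ we compare $u$ with the half catenoid
$$w_0(r)=\int_r^\infty\frac{\sinh^{n-1}a\;ds}{\sqrt{\sinh^{2n-2}s-\sinh^{2n-2}a}},\qquad r=\dist(\cdot,p).$$
Since $w_0'(a)=-\infty$, the maximum of $u-w_0$ is not attained on $\Om\cap\partial B$. By the strong maximum principle it is attained on $b\Om$. Thus $u\le w_0(a)$ on $\Om\cap\partial B$.

Next, on the compact subset $B\cap\{\rho\ge\e\}$ of $\Om$, consider
$$w=w_0(a)+\lambda\big(\sqrt a-\sqrt{\rho-\e}\big),\qquad c\lambda^2>2 .$$
By \eqref{comp}, $\diver X_w<0$. Moreover, $w$ has slope $-\infty$ along $\{\rho=\e\}$. So the maximum of $u-w$ is attained on $\partial B$, and $u\le w$. Letting $\e\to0$ we find $u(p)\le w_0(a)+\lambda\sqrt a$. Hence data with a larger value at $p$ have no extension.
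\end{proof}

We call a sequence $(w_k)$ of functions on $\Om$ \emph{tight} if, for every ball $B$,
$$\lim_{t\to\infty}\ \sup_k\big|\{x\in\Om\cap B:|w_k(x)|>t\}\big|=0 .$$

\begin{proposition}[Limits of tight sequences]\label{limit}
A tight sequence $(w_k)$ of bounded solutions in $\Om$ has a subsequence converging locally uniformly to a solution $u$.

Let $p\in b\Om$. Suppose that, in a fixed neighborhood of $p$, the set $\Om$ is mean convex and the $w_k$ are continuous up to $b\Om$. If $w_k(q)\to\gamma\in[-\infty,+\infty]$ as $k\to\infty$ and $q\to p$ in $b\Om$, then $u$ tends to $\gamma$ at $p$.
\end{proposition}

\begin{proof}
Let $p\in\ov\Om$. Suppose that for large $k$ the $w_k$ are continuous up to $b\Om\cap U$ and at most $t_0$ there, where $U$ is a neighborhood of $p$. For $p\in\Om$ and $U$ small this is no restriction. We first show that the $w_k$ are uniformly bounded above near $p$. If $p$ is ideal, this follows from \eqref{M1}.

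If $p$ is finite, take $\ov B_{4r}(p)\subset U$. Suppose that $w=w_k$ satisfies $w(x)>t+r$ for some $x\in B_r(p)$ and $t\ge t_0$. Put
$$S=\{w>t\}\cap B_{3r}(p),\qquad f=\min\big(2r,(w-w(x)+r)^+\big).$$
Let $\eta\ge0$ equal $1$ on $B_r(x)$ and vanish outside $B_{2r}(x)$, with $|\nabla\eta|\le1/r$. Then $\eta f$ has compact support in $\Om$, so
$$\int\eta X_w\cdot\nabla f=-\int fX_w\cdot\nabla\eta\le2|S| .$$
As $W_w\le X_w\cdot\nabla w+1$, the graph of $w$ has area at most $3|S|$ in the ball of $\hn\times\R$ with center $(x,w(x))$ and radius $r$. The graph is closed in this ball, and the ambient curvature is nonpositive. By the monotonicity formula its area there is at least $\omega_nr^n$, the volume of the Euclidean $n$-ball of radius $r$. By tightness this is impossible once $t$ is large, independently of $k$. This proves the bound.

Applying the bound to $\pm w_k$ at interior points, we obtain $u$ from the compactness principle.

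At the boundary point $p$ of the statement, let $t_0>\gamma$. We then have $w_k\le t_0+M$ on a neighborhood $U'$ of $p$ with $\ov{U'}\subset U$. With the barrier $b$ associated with $U'$ and $M$, the maximum principle gives $w_k\le t_0+b$ in $\Om\cap U'$. Hence $\limsup_pu\le t_0$. The lower estimate is symmetric.
\end{proof}

\section{Flux and the Jenkins--Serrin defect}

From now on $\Om$ is a domain.

\begin{definition}[Faces and defect]
A \emph{face} is a relatively open set $A\subset\partial\Om$, near each point of which $\partial\Om$ is a smooth hypersurface with $\Om$ on one side only. It may be empty or disconnected.

Let $\mathcal T_A$ be the set of continuous functions $\vphi:\Om\cup A\to[0,1]$ with compact support which are locally Lipschitz in $\Om$ and have integrable gradient. Put
$$J_A(\vphi)=\int_\Om|\nabla\vphi|-\int_A\vphi\,d\sigma .$$
The \emph{defect} of a measurable set $E\subset\Om$ of finite volume is
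$$\delta_A(E)=\inf\Big\{\liminf_jJ_A(\vphi_j):\ \vphi_j\in\mathcal T_A,\ \vphi_j\to\chi_E\text{ in }L^1(\Om)\Big\}.$$
\end{definition}

The defect is the area of the part of $\partial E$ off $A$, minus the area of the part on $A$. The definition makes sense even if both areas are infinite. The compact supports play the role of the horocycles in \cite{CR}. Note that $\delta_A$ is lower semicontinuous for $L^1$ convergence.

Set $\theta_j=\min(1,(jd-1)^+)$. If $\vphi$ is continuous with compact support in $\Om\cup A$, normal coordinates along $A$ show that
\begin{equation}\label{layer}
\int_\Om\vphi\,|\nabla\theta_j|\longrightarrow\int_A\vphi\,d\sigma .
\end{equation}

\begin{proposition}[Classical form of the defect]\label{classical}
If $\partial\Om$ is locally Lipschitz and $\sigma(A)<\infty$, then
$$\delta_A(E)=\operatorname{Per}(E)-2\sigma(\partial^*E\cap A).$$
Here $\operatorname{Per}$ is the perimeter in $\hn$, and $\partial^*E$ is the reduced boundary. Both sides are $+\infty$ if $\operatorname{Per}(E)=\infty$.
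\end{proposition}

\begin{proof}
Let $V=\hn\setminus(\partial\Om\setminus A)$, and let $\beta:V\to[0,1]$ be Lipschitz with compact support.

Let $\vphi_j\in\mathcal T_A$ tend to $\chi_E$, and extend $\vphi_j$ by zero. Its total variation is at most $J_A(\vphi_j)+2\sigma(A)$. This settles the case $\operatorname{Per}(E)=\infty$. Otherwise, apply lower semicontinuity of the total variation to $\vphi_j$ with the weight $1-\beta$, and to $\vphi_j+\chi_{V\setminus\ov\Om}$ with the weight $\beta$. Adding the two inequalities gives
$$\liminf_jJ_A(\vphi_j)+2\int_A(1-\beta)\ge\operatorname{Per}(E)-2\int_{A\cap\partial^*E}\beta .$$
Letting $\beta\uparrow1$ on $A$, we obtain one inequality.

For the other we may assume that $E$ is bounded. Indeed, $|E|<\infty$ gives $\operatorname{Per}(E\cap B_R)\to\operatorname{Per}(E)$ along a sequence $R\to\infty$, and $\delta_A$ is lower semicontinuous. Choose Lipschitz functions $\psi_i$, with values in $[0,1]$ and uniformly bounded supports, converging strictly to $\chi_E$ in $BV(\Om)$. Their traces converge in $L^1(\partial\Om)$ to the characteristic function of $\partial^*E\cap\partial\Om$ \cite[Theorem 3.88]{AFP}.

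The functions $\psi_i(\beta+(1-\beta)\theta_j)$ belong to $\mathcal T_A$. A Lipschitz boundary has one-sided Minkowski content $\sigma$, so \eqref{layer} holds with $\partial\Om$ in place of $A$. Hence
$$\limsup_jJ_A\big(\psi_i(\beta+(1-\beta)\theta_j)\big)\le\int_\Om|\nabla\psi_i|+\int_{\partial\Om}(1-2\beta)\psi_i .$$
Now let $i\to\infty$, and then $\beta\uparrow1$ on $A$.
\end{proof}

\begin{lemma}[Flux through an infinite face]\label{flux}
Let $u$ be a solution tending to $+\infty$ at each point of $A$, and let $\vphi\in\mathcal T_A$. Then
$$J_A(\vphi)=\int_\Om\big(|\nabla\vphi|-X_u\cdot\nabla\vphi\big)\qquad\text{and}\qquad\int_\Om\vphi\,|X_u+\nabla d|\,|\nabla\theta_j|\to0 .$$
\end{lemma}

\begin{proof}
Testing the equation with $\theta_j\vphi$ gives
\begin{equation}\label{test}
\int\theta_jX_u\cdot\nabla\vphi=-\int\vphi\,(X_u\cdot\nabla d)\,|\nabla\theta_j| .
\end{equation}
By \eqref{layer}, $\int X_u\cdot\nabla\vphi\le\int_A\vphi$.

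For the reverse inequality let $f=\min(1,(u-t)^+)$. Then $\vphi(1-f)$ has compact support in $\Om$. Let $Y$ be a smooth vector field with $|Y|\le1$ which equals the outer normal on $A\cap\supp\vphi$. As $t\to\infty$, dominated convergence gives
$$\int_A\vphi=\int\diver(\vphi fY)\le\int\vphi|\nabla f|+o(1)\le\int\vphi X_u\cdot\nabla f+o(1).$$
The last integral equals $\int X_u\cdot\nabla(\vphi f)+o(1)=\int X_u\cdot\nabla\vphi+o(1)$. This proves the first assertion.

Now \eqref{test} and \eqref{layer} show that $\int\vphi(1+X_u\cdot\nabla d)|\nabla\theta_j|\to0$. The second assertion follows from $|X_u+\nabla d|^2\le2(1+X_u\cdot\nabla d)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Slices of a solution]\label{slice}
Let $\eta:\hn\to[0,1]$ be Lipschitz with compact support. Let $v$ be a solution which is continuous up to $\partial\Om$ near $\supp\eta$, with $v<t$ on $(\partial\Om\setminus A)\cap\supp\eta$. For $L>0$ put $f=\min(1,(v-t)^+/L)$. Then $\eta f\in\mathcal T_A$, and
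\begin{align}
\int_\Om\eta|\nabla f|&\le\int_A\eta f+\int_\Om f|\nabla\eta|+\frac{|\Om\cap\supp\eta|}L,\label{BV}\\
J_A(\eta f)&\le2\int_\Om f|\nabla\eta|+\frac{|\Om\cap\supp\eta|}L.\label{Jslice}
\end{align}
\end{lemma}

\begin{proof}
The function $\eta f$ has compact support in $\Om\cup A$. We have $|\nabla f|\le X_v\cdot\nabla f+1/L$ and
$$\int\theta_j\eta X_v\cdot\nabla f=-\int fX_v\cdot\nabla(\theta_j\eta)\le\int\eta f|\nabla\theta_j|+\int f|\nabla\eta| .$$
Letting $j\to\infty$ gives \eqref{BV}, and the other assertions follow from it.
\end{proof}

\begin{proposition}[Positivity of the defect]\label{pos}
Let $u$ be a solution tending to $+\infty$ on $A$, and let $E\subset\Om$ satisfy $0<|E|<\infty$. Then $\delta_A(E)\ge0$. The inequality is strict in each of the following cases:
\begin{enumerate}
\item $|\Om\setminus E|>0$;
\item $u$ extends continuously, with finite values, to a nonempty open subset of $b\Om$, at each finite point of which $\Om$ is mean convex.
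\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{flux}, $J_A(\vphi)\ge\int(1-|X_u|)|\nabla\vphi|\ge0$. Suppose that $\vphi_j\to\chi_E$ and $J_A(\vphi_j)\to0$. Then $\nabla\vphi_j\to0$ in $L^1_{loc}(\Om)$. As $\Om$ is connected, $E=\Om$ up to a null set. This proves (1).

Assume also (2). Since $|\Om|<\infty$, the domain contains no half-space. So the open set in (2) contains a finite point $p$. Take $B=B_r(p)$ so small that $\ov B\cap\partial\Om$ lies in this open set and $\Om\not\subset\ov B$. Then $D=\Om\cap B$ is mean convex. Let $w$ be the solution in $D$ with boundary values $u-(r/2-\dist(\cdot,p))^+$, given by Theorem \ref{dir}.

The function $\zeta=(u-w-r/4)^+$ vanishes near $\partial B$ and tends to $r/4$ at $p$. Since $\zeta\vphi_j$ has compact support in $D$, Lemma \ref{flux} gives
$$\int_D\vphi_j(X_u-X_w)\cdot\nabla\zeta=\int_D\zeta\,(X_w-X_u)\cdot\nabla\vphi_j\le(\max\zeta)\,J_A(\vphi_j)\longrightarrow0 .$$
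By Fatou's lemma, $\nabla\zeta=0$ a.e. Extended by zero, $\zeta$ is therefore constant on $\Om$, hence zero. This contradicts its limit at $p$.
\end{proof}

\section{Scherk type minimal hypersurfaces in $\hn\times\R$}

\begin{definition}[Problem $(P)$]
\emph{Admissible data} on a domain $\Om$ consist of two faces $A^+$, $A^-$ and a relatively open set $\Ga\subset b\Om$, pairwise disjoint, together with a continuous function $g:\Ga\to\R$. We require that the closed set
$$Z=\partial\Om\setminus(A^+\cup A^-\cup\Ga)$$
satisfy $\sigma(Z)=0$, and that $\Om$ be mean convex at each point of $\partial\Om\setminus Z$. The problem is
$$(P)\quad\begin{cases}\diver X_u=0&\text{in }\Om,\\ u\to\pm\infty&\text{at each point of }A^\pm,\\ u\to g&\text{at each point of }\Ga.\end{cases}$$
We write $\delta^\pm$ for $\delta_{A^\pm}$.
\end{definition}

\begin{definition}[Tame data]\label{tame}
The data are \emph{tame} if, for each sign, every $\xi\in\pain\Om$ has a neighborhood $U$ with one of the following properties.
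\begin{itemize}
\item[(T1)] $|\Om\cap U|<\infty$.
\item[(T2)] $\sigma(A^\pm\cap U)<\infty$, and $\pm g$ is bounded above on $\Ga\cap U$.
\item[(T3)] $A^\pm\cap U$ lies in a geodesic hyperplane $\Pi$, and $\pm g$ is bounded above on $\Ga\cap K$ for each compact $K\subset U\setminus\ov\Pi$.
\end{itemize}
\end{definition}

All data on a domain of finite volume are tame. If $g$ is bounded, it is enough that each of $A^+$, $A^-$ either have finite area or lie in finitely many hyperplanes with pairwise disjoint asymptotic boundaries.

\begin{theorem}[Jenkins--Serrin theorem in $\hn\times\R$]\label{JS}
Let $\Om\subset\hn$, $n\ge2$, be a domain with admissible data.
\begin{enumerate}
\item Suppose that $\Ga\ne\emptyset$ and that the data are tame. Then $(P)$ has a solution if and only if
$$\delta^+(E)>0\quad\text{and}\quad\delta^-(E)>0$$
for every $E\subset\Om$ with $0<|E|<\infty$.
\item Suppose that $\Ga=\emptyset$ and $|\Om|<\infty$. Then $(P)$ has a solution if and only if $\delta^+(\Om)=\delta^-(\Om)=0$ and $\delta^\pm(E)>0$ for every $E\subset\Om$ with $0<|E|<|\Om|$.
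\item Suppose that {\rm(T1)} holds at each point of $\pain\Om\setminus\Ga$. Then $(P)$ has at most one solution if $\Ga\neq\emptyset$, and at most one up to an additive constant if $\Ga=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that the conditions are necessary. Let $u$ solve $(P)$. The strict inequalities, and $\delta^\pm(\Om)\ge0$ in case (2), follow from Proposition \ref{pos} applied to $\pm u$.

In case (2), take the functions $\eta_i$ of Lemma \ref{null} for $E=\Om$, and let $f=\min(1,(u+2L)^+/L)$. Then $\eta_if\in\mathcal T_{A^+}$, and Lemma \ref{flux} gives
$$J_{A^+}(\eta_if)\le2\int_\Om|\nabla\eta_i|+\frac{|\Om|}L .$$
Letting $i,L\to\infty$ we get $\delta^+(\Om)\le0$. In the same way $\delta^-(\Om)\le0$.

\medskip
We turn to existence. Choose nondecreasing sequences of continuous functions $\chi_k^+,\chi_k^-,\chi_k:b\Om\to[0,1]$, with compact supports in $A^+$, $A^-$, $\Ga$ respectively. We choose them equal to $1$, for large $k$, on any given compact subset of the corresponding set. Let $u_k$ and $v_k^\pm$ be the solutions given by Theorem \ref{dir}(1) for the data
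$$k\chi_k^+-k\chi_k^-+\chi_kg\qquad\text{and}\qquad k\chi_k^\pm+\chi_k\max(\pm g,0).$$
They are bounded, and they take these values on $b\Om\setminus Z$. By Lemma \ref{null}, the sequences $v_k^\pm$ are nonnegative and nondecreasing, and $-v_k^-\le u_k\le v_k^+$. Define the divergence sets
$$E^\pm=\{x\in\Om:v_k^\pm(x)\to\infty\}.$$

\medskip\noindent{\bf Claim 1.} The sets $E^\pm$ have finite volume.

\smallskip\noindent{\bf Claim 2.} We have $\delta^\pm(E^\pm)\le0$.

\smallskip\noindent{\bf Claim 3.} In case (2), let $c_k$ be a median of $v_k^+$, so that each of the sets $\{v_k^+>c_k\}$ and $\{v_k^+<c_k\}$ has volume at most $|\Om|/2$. If $c_k\to\infty$, then $w_k=v_k^+-c_k$ is tight.

\medskip
Let us see how the claims imply existence. In case (1), Claims 1 and 2 and the hypothesis give $|E^\pm|=0$. Thus $|u_k|$ is bounded by a fixed function which is finite a.e., and $(u_k)$ is tight. Proposition \ref{limit} yields a solution of $(P)$.

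In case (2), both faces are nonempty, because the isoperimetric inequality $\int|\nabla\vphi|\ge(n-1)\int\vphi$ gives $\delta_\emptyset(\Om)>0$. By Claim 2, $|E^+|$ is either $0$ or $|\Om|$. If it were $0$, the sequence $v_k^+$ would be tight. Its limit would equal $+\infty$ on $A^+$ and $0$ on $A^-$, and Proposition \ref{pos} would give $\delta^+(\Om)>0$. Hence $v_k^+\to\infty$ a.e., and so $c_k\to\infty$.

Pass to a subsequence along which $k-c_k\to\gamma\in[0,+\infty]$. By Claim 3 and Proposition \ref{limit}, a further subsequence of $w_k$ converges to a solution $u$ with limit $-\infty$ on $A^-$ and $\gamma$ on $A^+$. If $\gamma$ were finite, Proposition \ref{pos} applied to $-u$ would give $\delta^-(\Om)>0$. So $u$ solves $(P)$.

\medskip
In the proofs of the claims we treat the sign $+$, and we write $A$, $E$, $v_k$ for $A^+$, $E^+$, $v_k^+$.

\medskip\noindent\emph{Proof of Claim 1.}
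By compactness, it suffices to show that $E$ has finite volume near each $\xi\in\pain\Om$. This is clear under (T1).

\smallskip
\emph{Assume} (T2). Let $t\ge0$ bound $g$ from above in $U$. Choose a half-space $H$ with $\ov H\subset U$ and with $\xi$ interior to $\pain H$. Put
$$\rho=\dist(\cdot,\partial H),\qquad H'=H\cap\{\rho>1\},\qquad h=t+1+\mu_H .$$
Fix $k$, and let $z=\min(1,(v_k-h)^+)$ in $\Om\cap H$. The support of $z$ is bounded, avoids $\partial H$, and meets $\partial\Om$ only in $A\cup Z$. By Lemma \ref{null} and \eqref{layer}, suitable products $\vartheta_j=\eta_j\theta_{i(j)}$ have compact support in $\Om$, tend to $1$ a.e., and satisfy
$$\limsup_j\int z|\nabla\vartheta_j|\le a:=\sigma(A\cap U).$$
Testing the equations of $v_k$ and $h$ with $\vartheta_jz$ gives $\int(X_{v_k}-X_h)\cdot\nabla z\le2a$. Since $\nabla h$ is bounded on $H'$, inequality \eqref{mono} yields
$$\int_{\Om\cap H'}\min(|\nabla z|,|\nabla z|^2)\le Ca ,$$
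with $C$ depending only on $n$.

On $H'$ we have $\Delta\rho=(n-1)\tanh\rho\ge1/2$. Apply the divergence theorem to $\vartheta_jz^2\nabla\rho$ on $\Om\cap H'$. The boundary term on $\{\rho=1\}$ is nonpositive, so
$$\frac12\int_{\Om\cap H'}z^2\le a+\int_{\Om\cap H'}2z|\nabla z| .$$
Now $2z|\nabla z|\le z^2/4+4\min(|\nabla z|,|\nabla z|^2)$. Therefore $\int_{\Om\cap H'}z^2\le C'a$, with $C'$ independent of $k$. On $E\cap H'$ we have $z\to1$ as $k\to\infty$. Hence $|E\cap H'|\le C'a$.

\smallskip
\emph{Assume} (T3). If $\xi\notin\pain\Pi$, then (T2) holds in a smaller neighborhood. Otherwise we use the upper half-space model, with $\xi=0$, $\Pi=\{x_1=0\}$ and $U\supset\{|x|\le1\}$. The functions
$$s=\frac{x_1}{x_n},\qquad\ell=\frac{1-|x|^2}{2x_n}$$
are the hyperbolic sines of the signed distances to two orthogonal hyperplanes. Their Hessians are $s$ and $\ell$ times the metric, and
$$|\nabla s|^2=1+s^2,\qquad|\nabla\ell|^2=1+\ell^2,\qquad\nabla s\cdot\nabla\ell=s\ell .$$

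Let $\alpha=1$ if $n=2$, and $\alpha=n-\frac32$ if $n\ge3$. Set $\Lambda=(2\alpha)^{\alpha/2}$. On the quadrant $Q=\{s>0,\ \ell>0\}$ put
$$F=\log(s\ell^\alpha/\Lambda),\qquad p=s^{-2},\qquad q=\ell^{-2}.$$
The identities above give $|\nabla F|^2=(1+\alpha)^2+p+\alpha^2q$ and
$$\Delta^\perp F=(1+\alpha)\Big(n-1-\frac{\alpha\,(p+q+pq)}{(1+\alpha)^2+p+\alpha^2q}\Big).$$
This is positive on $\{F\ge0\}$. For $n=2$ positivity amounts to $pq<4$, and we have $pq\le1/2$. For $n\ge3$ it suffices that $\alpha pq\le p/2+2\alpha q$. This holds because $F\ge0$ forces $q\le1/(2\alpha)$ or $p\le1$.

For small $\e>0$, move $Q$ by a Euclidean dilation and translation onto
$$Q_\e=\{x_1>\e,\ |x-\e e_1|<1-2\e\},$$
and let $F_\e$ be the transported function. The set $\ov{Q_\e}$ is a compact subset of $U\setminus\ov\Pi$. So the boundary data of the $v_k$ are uniformly bounded near it. Cover $\pain Q_\e$ by finitely many small half-spaces and apply \eqref{M1}. We obtain a ball $B$ and a constant $C$ such that, for all $k$,
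$$v_k\le C\quad\text{on }(\Om\cap\ov{Q_\e})\setminus B\ \text{ and on }(\partial\Om\cap\ov{Q_\e})\setminus Z .$$

The set $N=\{F_\e>0\}\cap B$ has compact closure in $Q_\e$. If it is not empty, let $F_*=\sup_NF_\e$ and $w=C+\lambda\log(F_*/F_\e)$. By \eqref{comp}, there are constants $C_1,c_1>0$, independent of $\lambda$, such that on $N$
$$W_w^3\diver X_w\le\frac{C_1\lambda}{F_\e^2}+\frac{C_1\lambda}{F_\e}-\frac{c_1\lambda^3}{F_\e^3}.$$
This is negative for large $\lambda$. Since $w=+\infty$ on $\{F_\e=0\}$, Lemma \ref{null} gives $v_k\le w$ in $\Om\cap N$ for all $k$. Thus $E$ does not meet $\{F_\e>0\}$.

Letting $\e\to0$, we get $s\ell^\alpha\le\Lambda$ on $E\cap Q$. The same argument applies on the side $x_1<0$. For $|x|<1/2$ we have $\ell\ge3/(8x_n)$. Therefore $E\cap\{|x|<1/2\}$ lies in $\{|x_1|\le C_2x_n^{1+\alpha}\}$, and its volume is at most
$$C_3\int_0^{1/2}x_n^{1+\alpha-n}\,dx_n .$$
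This is finite because $\alpha>n-2$. Claim 1 is proved.

\medskip\noindent\emph{Proof of Claim 2.}
Take the functions $\eta_i$ of Lemma \ref{null} for the set $E$. For fixed $i$, the set $\Ga\cap\supp\eta_i$ is compact. So Lemma \ref{slice} applies to every $v_k$ with $t=L$, once $L$ is large. The functions $f=\min(1,(v_k-L)^+/L)$ tend pointwise to $\chi_E$ when $k\to\infty$ and then $L\to\infty$. By \eqref{Jslice}, we can choose $k$ and $L$ so that $\vphi_i=\eta_if$ satisfies
$$\|\vphi_i-\eta_i\chi_E\|_{L^1}\le\frac1i,\qquad J_A(\vphi_i)\le2\int_E|\nabla\eta_i|+\frac1i .$$
Letting $i\to\infty$ proves Claim 2.

\medskip\noindent\emph{Proof of Claim 3.}
Suppose that $(w_k)$ is not tight. Each $w_k$ is bounded. So along a subsequence there are $\e>0$ and integers $L_k\to\infty$ such that one of the following holds for all $k$:
$$|\{w_k>L_k^2\}|\ge\e\qquad\text{or}\qquad|\{w_k<-L_k^2\}|\ge\e .$$
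Divide $[0,L_k^2]$ in the first case, and $[-L_k^2,0]$ in the second, into $L_k$ intervals of length $L_k$. One of them, $(t_k,t_k+L_k)$, has a preimage under $w_k$ of volume at most $|\Om|/L_k$. Put
$$f_k=\min\big(1,(w_k-t_k)^+/L_k\big).$$

By \eqref{BV}, with $\eta$ compactly supported in $\Om$, the $f_k$ are bounded in $BV_{loc}(\Om)$. A subsequence converges in $L^1(\Om)$. Since $|\{0<f_k<1\}|\to0$, the limit is a characteristic function $\chi_{E'}$. As $c_k$ is a median, we have $\e\le|E'|\le|\Om|/2$ in the first case, and $|\Om|/2\le|E'|\le|\Om|-\e$ in the second.

In both cases $c_k+t_k>0$ for large $k$. In the second case this is because $v_k\ge0$ forces $c_k>L_k^2$. Since $v_k=0$ on $A^-$, Lemma \ref{slice} applies to $v_k$ at the level $c_k+t_k$, with the functions $\eta_k$ of Lemma \ref{null} for the set $\Om$. It gives
$$J_A(\eta_kf_k)\le2\int_\Om|\nabla\eta_k|+\frac{|\Om|}{L_k}\longrightarrow0 .$$
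Thus $\delta^+(E')\le0$, contrary to the hypothesis. Claim 3 is proved.

\medskip
It remains to prove (3). We use the integral argument of \cite{JS1}, in the form given in \cite{HRS}. Let $u$ and $v$ solve $(P)$, and put $\zeta=\min(1,(u-v-t)^+)$. Here $t>0$ if $\Ga\ne\emptyset$, and $t\in\R$ if $\Ga=\emptyset$. The closure of $S=\{\zeta>0\}$ avoids $\Ga$, so $|S|<\infty$ by (T1). Take the functions $\eta_i$ of Lemma \ref{null} for $S$. Testing with $\theta_j\eta_i\zeta$ gives
$$\int\theta_j\eta_i(X_u-X_v)\cdot\nabla\zeta\le2\int_S|\nabla\eta_i|+\int\eta_i\zeta\,|X_u-X_v|\,|\nabla\theta_j| .$$
The support of $\eta_i\zeta$ is compact in $\Om\cup A^+\cup A^-$. Lemma \ref{flux}, applied to $u,v$ on $A^+$ and to $-u,-v$ on $A^-$, shows that the last term tends to $0$ as $j\to\infty$. Letting then $i\to\infty$, we find that $\zeta$ is constant.

If $\Ga\neq\emptyset$, this constant is $0$ for all $t>0$. So $u\le v$, and by symmetry $u=v$. If $\Ga=\emptyset$, then $\zeta$ is constant for every $t$, and so $u-v$ is constant.
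\end{proof}

\begin{corollary}[Faces of finite area]\label{poly}
Let $\Om$ be a domain with locally Lipschitz boundary and admissible data, with $\sigma(A^\pm)<\infty$. Assume that $|\Om|<\infty$, or else that $\Ga\neq\emptyset$ and $g$ is bounded. Consider the inequalities
$$2\sigma(\partial^*E\cap A^+)<\operatorname{Per}(E),\qquad2\sigma(\partial^*E\cap A^-)<\operatorname{Per}(E).$$
If $\Ga\neq\emptyset$, then $(P)$ is solvable if and only if they hold for all sets $E\subset\Om$ of finite perimeter with $0<|E|<\infty$. If $\Ga=\emptyset$, then $(P)$ is solvable if and only if $\sigma(A^+)=\sigma(A^-)$ and they hold whenever $0<|E|<|\Om|$.
\end{corollary}

\begin{proof}
The data are tame. Combine Theorem \ref{JS} with Proposition \ref{classical}.
\end{proof}

For $n\ge3$, a polyhedron of finite volume with finitely many faces has finite boundary area, even if it has ideal vertices. So Corollary \ref{poly} decides, for every such polyhedron with Lipschitz boundary, which assignments of $+\infty$, $-\infty$ and continuous data to its open faces are realized by a minimal graph.

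\begin{corollary}[Flat faces]\label{flat}
Consider admissible data with $\Ga\ne\emptyset$ and $g$ bounded. If each of $A^+$ and $A^-$ lies in a geodesic hyperplane, then $(P)$ has a solution.
\end{corollary}

\begin{proof}
Let $A^\pm\subset\Pi^\pm$. By \eqref{M1}, $v_k^\pm\le\sup|g|+\mu_H$ on each half-space $H$ bounded by $\Pi^\pm$. Hence $E^\pm\subset\Pi^\pm$ has volume zero. So $(u_k)$ is tight, and Proposition \ref{limit} applies.
\end{proof}

\begin{remark}
The rotational Scherk hypersurfaces and the first Scherk type hypersurfaces of \cite{ST} are special cases of Corollary \ref{flat} with $A^-=\emptyset$ and $g=0$. The Dirichlet theorems of \cite[Section 5]{ST} are the convex case of Theorem \ref{dir}.
\end{remark}

\section{Minimal graphs in $\R^{n+1}=\R^n\times\R$}

The definitions of mean convexity, faces, defect and admissible data make sense for a bounded open set $\Om\subset\R^n$, with $b\Om=\partial\Om$. All data are then tame.

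\begin{theorem}[Bounded Euclidean domains]
Theorem \ref{dir} holds for bounded open subsets of $\R^n$. Theorem \ref{JS} and Corollary \ref{poly} hold for bounded domains of $\R^n$.
\end{theorem}

\begin{proof}
There are no ideal points, so neither $\mu_H$ nor Claim 1 is needed. The other arguments change in three places.

In \eqref{two} the fraction becomes $|v'-w|^2/\tau$. Hence Lemma \ref{distance} holds, even without the term $(n-1)\tau W^2$.

In the proof of Theorem \ref{dir}, the half catenoid becomes
$$w_0(r)=\int_r^R\frac{a^{n-1}\,ds}{\sqrt{s^{2n-2}-a^{2n-2}}},\qquad R>\operatorname{diam}\Om .$$

Finally, $\delta_\emptyset(\Om)>0$ follows from the Poincar\'e inequality for compactly supported functions.
\end{proof}

\end{document}
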